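# Constraining new interactions with the one-loop spectrum of leptonic muon and tau decays

Claude

*Autonomous unpublished manuscript*

## Abstract

At tree level, the scalar coupling $g^S_{RL}$ gives exactly the same charged-lepton spectrum as the V−A interaction, and so escapes every measurement of $\rho$, $\eta$, $\xi$ and $\delta$. We show that QED removes this degeneracy. We obtain the $O(\alpha)$ difference of the two polarized spectra in closed form for arbitrary lepton masses, together with the electroweak matching for a singlet and a doublet charged scalar. If the tensor coupling vanishes at the weak scale, existing muon data give $|g^S_{RL}|<0.25$ (90% CL), independently of the decay rate. The published global limit is $0.42$, and polarimetry alone gives $0.36$ with our statistical prescription. Present tau data do not yet give a limit, but per-mille measurements would give $|g^S_{RL}|<0.56$, also in $\tau\to e$.

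## 1. Introduction

Heavy bosons coupled to leptons leave their trace in the energy and angular distribution of the decays $l^-\to\nu_l\,l'^-\bar\nu_{l'}$. The shape of this distribution tests the chiral structure of the interaction without any assumption about its overall strength.

Pich and Silva [1] showed that, for boson exchange, several combinations of Michel parameters become sums of squares. This bounds the couplings much more strongly than a general analysis does. Two couplings are missing from all those sums. One is $g^S_{LL}$, which can be separated from V−A only with neutrino information [2,3]. The other is $g^S_{RL}$, which turns a left-handed parent into a right-handed daughter. Accordingly, Ref. [1] finds $\rho=3/4$ for a charged scalar, quotes $|g^S_{RL}|<0.424$ for the muon, and has only the trivial limit of 2 for the tau.

This situation has hardly changed. The global fit of Ref. [4] gives $|g^S_{RL}|<0.417$. That limit is set by the electron polarization, $\xi'=1.00\pm0.04$, which is still the current value [5], so it gains essentially nothing from the precise TWIST spectrum [6,7]. The first polarization measurement in $\tau\to\mu$ gives $\xi'=0.22\pm0.94\pm0.42$ [8]. Recent effective-theory studies of muon decay [9,10] use Born-level decay formulae.

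Radiative corrections to non-standard couplings are normally neglected as subleading. For $g^S_{RL}$ they are the leading effect on the spectrum, and we compute them here.

Several ingredients are known. Behrends, Finkelstein and Sirlin [11] studied corrections to the unpolarized spectrum for scalar, vector and tensor interactions, with an ultraviolet cutoff. QED mixes scalar and tensor operators [12], and Voloshin [13] used this mixing to derive a bound in pion decay. Decays with a detected photon are also known to depend on further parameters [14]. Our contribution is the polarized one-loop spectrum along the degenerate direction, its matching to boson exchange, and the resulting constraint.

Section 2 isolates the degeneracy, and section 3 gives the one-loop result. Section 4 collects the data. Limits on charged bosons follow in section 5, and section 6 deals with the tau. We conclude in section 7. The calculations are given in the appendices.

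## 2. The four-fermion hamiltonian

We take massless, unobserved neutrinos and

$$
{\cal H}=\frac{4G}{\sqrt2}\sum_{n,\epsilon,\omega} g^n_{\epsilon\omega}\,
[\overline{l'_\epsilon}\,\Gamma^n\nu_{l'}]\,[\overline{\nu_l}\,\Gamma_n l_\omega],
\qquad
\Gamma^{S,V,T}=1,\ \gamma^\mu,\ \sigma^{\mu\nu}/\sqrt2 .
\tag{1}
$$

The probabilities $Q_{\epsilon\omega}=\frac14|g^S_{\epsilon\omega}|^2+|g^V_{\epsilon\omega}|^2+3|g^T_{\epsilon\omega}|^2$, with $g^T_{LL}=g^T_{RR}=0$, add up to one.

A Fierz transformation collects the charged leptons into scalar, vector and tensor currents $\bar l'\Gamma l$. These three types do not interfere after integration over the neutrinos. The vector type produces different neutrino helicities from the other two, and the scalar and tensor types produce pairs with angular momentum 0 and 1, respectively. Since neutrinos do not radiate, this holds to all orders in QED.

The LL couplings give a vector current with weight $Q_{LL}$. The RL couplings give scalar and tensor currents with weights [3,4]

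$$
|g^V_{RL}|^2+\tfrac1{16}|g^S_{RL}+6g^T_{RL}|^2=u_{RL}+\tfrac14h_{RL},
\qquad
\tfrac3{16}|g^S_{RL}-2g^T_{RL}|^2=\tfrac34h_{RL},
$$

where

$$
h_{RL}=\tfrac14|g^S_{RL}-2g^T_{RL}|^2,\qquad
u_{RL}=|g^V_{RL}|^2+{\rm Re}(g^S_{RL}g^{T*}_{RL})+2|g^T_{RL}|^2 .
\tag{2}
$$

Thus $Q_{RL}=u_{RL}+h_{RL}$. The RR and LR sectors are the mirror images.

We set $m_l=1$ and use

$$
r=m_{l'},\quad x=2E_{l'},\quad \lambda=\sqrt{x^2-4r^2},\quad b=1+r^2-x,\quad c={\cal P}_l\cos\theta .
$$

Here ${\cal P}_l$ is the polarization of the $l^-$, and $\theta$ is the angle between its spin and the daughter momentum. In units of $\Gamma_0=G^2m_l^5/192\pi^3$, the tree-level distributions in $x$ and $\cos\theta$ per unit weight are

$$
f_V=\lambda\,[\,b(x+c\lambda)+(x-2r^2)(2-x-c\lambda)],\qquad
f_S=6\lambda b\,(x+c\lambda),\qquad
f_T=\tfrac13(4f_V-f_S).
\tag{3}
$$

The last relation is the degeneracy: the weight $h_{RL}$ multiplies $\frac14f_S+\frac34f_T=f_V$. It is therefore absent from the Michel parameters,

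$$
\begin{aligned}
1-\tfrac43\rho&=u_{RL}+u_{LR},\\
\xi\,(\delta-\tfrac34)&=\tfrac94\,(u_{RL}-u_{LR}),\\
1-\xi&=4u_{RL}-2u_{LR}+2(Q_{RR}+h_{LR}).
\end{aligned}
\tag{4}
$$

We shall use the combination introduced in Ref. [1],

$$
X\equiv\left(1-\tfrac43\rho\right)+\tfrac12(1-\xi)=3u_{RL}+Q_{RR}+h_{LR}.
\tag{5}
$$

## 3. The one-loop spectrum

We renormalize the currents $\bar l'\Gamma l$ in the $\overline{\rm MS}$ scheme at a scale $\Lambda$, with anticommuting $\gamma_5$. The couplings in Eq. (1) are defined from their coefficients by the four-dimensional Fierz relations.

Let $F_{S,V,T}$ be the spectra including QED corrections, with photons integrated over. In particular, $F_V$ is the Standard Model (SM) spectrum [15]. Appendix A shows that

$$
\tfrac14F_S+\tfrac34F_T-F_V=\frac{\alpha}{2\pi}\,D+O(\alpha^2),
\tag{6}
$$

with

$$
D=2\ln\frac{\Lambda}{m_l}\,(f_S-f_V)+\frac32f_S+\lambda(\phi_++\phi_-)+R_1+\frac c\lambda\,(xR_1-2R_2).
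\tag{7}
$$

In terms of $w_\pm=(x\pm\lambda)/2$ and $v_\pm=1-w_\pm$,

$$
\begin{aligned}
\phi_\pm&=w_\pm\ln w_\pm\,\big[(1\pm c)(4w_\pm v_\mp-w_\mp v_\pm)+3(1\mp c)\,w_\mp v_\mp\big],\\
R_1&=b^2\Big[(1-r^2)\ln\frac{v_-}{v_+}-r^2\ln\frac{w_+}{w_-}-\frac43\lambda\Big],\\
R_2&=b^2\Big[\Big(x-2r^2+\frac43b\Big)\ln\frac{v_-}{v_+}-r^2\ln\frac{w_+}{w_-}-\frac43\lambda\Big].
\end{aligned}
\tag{8}
$$

The spectrum of the general hamiltonian is then

$$
\frac1{\Gamma_0}\frac{d^2\Gamma}{dx\,d\cos\theta}
=(Q_{LL}+h_{RL})F_V+u_{RL}F_S+\frac{\alpha}{2\pi}h_{RL}D
+(L\leftrightarrow R,\ c\to-c).
\tag{9}
$$

We have omitted the $\eta$-type interference between opposite daughter chiralities, which is proportional to $r$.

The function $D$ has no collinear singularity. For $r\to0$,

$$
D=2\ln\frac\Lambda{m_l}\;x^2[\,3-4x+c\,(5-4x)]+D_0+cD_1,
\tag{10}
$$

$$
\begin{aligned}
D_0&=9x^2(1-x)+4x^3\ln x-(1-x)^2\Big[\ln(1-x)+\frac{4x}3\Big],\\
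D_1&=9x^2(1-x)+4x^3\ln x+(1-x)^2\Big[\frac{8-5x}{3x}\ln(1-x)+\frac{8-4x}3\Big].
\end{aligned}
\tag{11}
$$

### 3.1 What the spectrum determines

Neither $D_0$ nor $D_1$ is a polynomial. The six functions $f_V(\pm c)$, $f_S(\pm c)$ and $D(\pm c)$ are therefore linearly independent on any closed interval inside $0<x<1$. Independence survives the replacement $f\to F$ for small $\alpha$.

Hence, up to terms suppressed by $r$, *the one-loop spectrum determines all four probabilities $Q_{\epsilon\omega}$, with no measurement of the daughter spin.*

QED cannot do more than this. The couplings $g^S_{LL}$ and $g^V_{LL}$ multiply the same charged-lepton current, and their neutrino currents give the same tensor after integration. They remain degenerate to all orders.

### 3.2 Effective Michel parameters

The part of $D$ that cannot be absorbed into the Michel parameters is small at the energies usually measured. The practical sensitivity comes from the shift of those parameters.

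The $\ln\Lambda$ term in Eq. (7) has exactly the Michel form. It moves a weight $(\alpha/\pi)\ln(\Lambda/m_l)\,h_{RL}$ from $f_V$ to $f_S$. The remaining terms are close to the Michel form, since $D_{0,1}/x^2$ are nearly linear (Table 1).

| $x$ | 0.35 | 0.5 | 0.7 | 0.9 | 1 |
|---|---|---|---|---|---|
| $D_0/x^2$ | 4.26 | 3.14 | 1.75 | 0.53 | 0 |
| $D_1/x^2$ | 3.12 | 2.57 | 1.55 | 0.50 | 0 |

*Table 1: The functions (11). The TWIST fit covers approximately $0.33<x<0.98$.*

Write $D_i/x^2\simeq A_i+B_i(1-x)$ and decompose $D_0+cD_1$ into $f_V(\pm c)$ and $f_S(\pm c)$. The coefficient of $f_S(c)$ is $(B_0+B_1-2A_0+2A_1)/12$, and that of $f_V(-c)$ is $(A_0+A_1)/2$. For parameters extracted with the SM radiative corrections, Eq. (5) becomes

$$
X=3u_{RL}+\frac{3\alpha}{\pi}\Big(\ln\frac\Lambda{m_l}+\kappa\Big)h_{RL}+Q_{RR}+h_{LR},
\qquad
\kappa=\frac{B_0+B_1+4A_1}{24}.
\tag{12}
$$

Each coefficient is given at its leading order in $\alpha$.

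The chords through $x=(0.35,0.7)$, $(0.5,0.9)$ and $(0.7,1)$ give $\kappa=0.52$, $0.48$ and $0.46$. We use $\kappa=0.5$. This value is an estimate, because the exact one depends on the experimental weights. It is a small addition to $\ln(M_W/m_\mu)=6.63$.

## 4. Experimental summary

TWIST [6] measured

$$
\rho=0.74977\pm0.00026,\quad
\delta=0.75049\pm0.00034,\quad
{\cal P}_\mu\xi=1.00084^{+0.00168}_{-0.00069}.
\tag{13}
$$

The errors include the uncertainty from $\eta$. Since ${\cal P}_\mu\le1$, replacing $\xi$ by ${\cal P}_\mu\xi$ can only increase $X$, so upper limits remain valid.

As in Ref. [1], we add errors in quadrature and use a flat prior on the physical region $X\ge0$. This gives

$$
X_{\mu\to e}=\left(-1.1^{+4.9}_{-9.1}\right)\times10^{-4}<7.4\times10^{-4}\qquad(90\%\ {\rm CL}).
\tag{14}
$$

For the tau, the averages with $e$–$\mu$ universality are $\rho=0.745\pm0.008$ and $\xi=0.985\pm0.030$ [5]. Thus

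$$
X_{\tau\to l}=0.014\pm0.018<0.040\qquad(90\%\ {\rm CL}).
\tag{15}
$$

## 5. Constraints on new charged bosons

### 5.1 No tensor couplings

Charged vectors and scalars generate no tensor coupling at tree level. Beyond tree level, this condition must be imposed at a definite scale. Choose $\Lambda$ so that $g^T_{RL}(\Lambda)=0$, and leave all other couplings arbitrary. For $\Lambda>m_l$ every term in Eq. (12) is non-negative, and

$$
|g^V_{RL}|^2+\frac{\alpha}{4\pi}\Big(\ln\frac{\Lambda}{m_l}+\kappa\Big)|g^S_{RL}|^2\le\frac X3 .
\tag{16}
$$

The first term is the one found in Ref. [1]. The second is new, and no other coupling can cancel it.

For $\Lambda=M_W$ and $\alpha=1/137$, Eq. (14) gives

$$
|g^S_{e_R\mu_L}|<0.25,\qquad |g^V_{e_R\mu_L}|<0.016,\qquad Q_{RL}+Q_{RR}<0.015\qquad(90\%\ {\rm CL}).
\tag{17}
$$

Since $\xi'=1-2(Q_{RL}+Q_{RR})$, the spectrum implies $\xi'>0.97$.

The general fit [4] has $Q_{RL}<0.044$. At tree level the no-tensor assumption gives no spectral information on $g^S_{RL}$. Applying our statistical prescription to the measured $\xi'$ gives $Q_{RL}+Q_{RR}<0.033$, or $|g^S_{RL}|<0.36$. Equation (17) thus lowers the allowed probability by a factor of two in a like-for-like comparison, and by three relative to the published fit.

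The limit is stable under changes in the treatment. Setting $\kappa=0$ weakens it by 4%. Taking the errors on $\rho$ and ${\cal P}_\mu\xi$ to be fully correlated gives $0.30$.

The TWIST value of ${\cal P}_\mu\xi\delta/\rho$ lies above its physical maximum [6], so a limit that does not use ${\cal P}_\mu\xi$ is also of interest. From $\rho$ and $\delta$ alone, Eq. (4) gives an effective $u_{RL}=(2.6\pm1.9)\times10^{-4}$. This implies $|g^S_{RL}|<0.36$, as good as polarimetry.

Stronger limits follow from additional assumptions. One may compare $G$ with its electroweak prediction [10], provided that nothing else changes $g^V_{LL}$. One may also forbid cancellations in the neutrino masses [16]. Equation (17) needs neither assumption.

### 5.2 SM plus Charged Scalar

A charged scalar does not leave $\rho$ at its SM value. To logarithmic accuracy, its RL coupling gives

$$
\rho-\frac34=\xi\delta-\frac34=\frac3{16}(\xi-1)
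=-\frac{3\alpha}{16\pi}\,|g^S_{RL}|^2\ln\frac\Lambda{m_l}.
\tag{18}
$$

The scale $\Lambda$ is not the scalar mass $M$, because $W$ and $Z$ exchange also generate a tensor coupling. We consider two gauge-invariant realizations, with $L$ the lepton doublets and $N$ a light right-handed neutrino:

$$
\begin{aligned}
\text{singlet:}&\quad y'\,\overline{l'_R}\,N^cS^-+y\,(\overline{L^c_j}\,\varepsilon L_l)\,S^++{\rm h.c.},\qquad j\ne l,\\
\text{doublet:}&\quad y'\,\overline{L_{l'}}\,H\,l'_R+y\,\overline{L_l}\,\tilde H N+{\rm h.c.}
\end{aligned}
\tag{19}
$$

The doublet has no vacuum expectation value, and its components are degenerate. The singlet reduces to Eq. (1) after relabelling the unobserved neutrinos [17]. In both cases $|g^S_{RL}|=|yy'|\,(174\ {\rm GeV}/M)^2$.

Appendix B gives

$$
\ln\frac{\Lambda^2}{M^2}=-\frac12+\sum_{V=Z,W}C_V\,\frac{M^2}{M^2-M_V^2}\ln\frac{M^2}{M_V^2},
\tag{20}
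$$

$$
\text{singlet: } C_Z=-1,\quad C_W=0;\qquad
\text{doublet: } C_Z=\frac{s_W^4-1/4}{s_W^2c_W^2},\quad C_W=-\frac1{2s_W^2}.
\tag{21}
$$

The resulting limits are listed in Table 2.

| $M$ (GeV) | Singlet: $\ln(\Lambda/m_\mu)$ | Limit | Doublet: $\ln(\Lambda/m_\mu)$ | Limit |
|---|---|---|---|---|
| 100 | 6.06 | 0.26 | 4.66 | 0.29 |
| 300 | 6.39 | 0.25 | 3.18 | 0.34 |
| 1000 | 6.49 | 0.25 | 0.74 | 0.59 |

*Table 2: 90% CL upper limits on $|g^S_{e_R\mu_L}|$, rounded upwards, for $s_W^2=0.231$.*

For a heavy singlet, $\Lambda$ tends to $e^{-1/4}M_Z$, so the limit is nearly independent of $M$. For the doublet, the weak boxes oppose the photon, and the improvement over polarimetry is lost above a few hundred GeV. However, if $|yy'|\le1$, a doublet heavier than 300 GeV already has $|g^S_{RL}|<0.34$.

## 6. Opportunities in tau decays

For $\Lambda=M_W$ and $\kappa\simeq0.5$, Eq. (16) gives

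$$
X_{\tau\to l'}\ge0.0075\,|g^S_{l'_R\tau_L}|^2 .
\tag{22}
$$

The largest possible coupling, $|g^S_{RL}|=2$, gives $X=0.030$. This is just below the limit (15), so present data do not yet constrain it.

Measurements of $\rho$ and $\xi$ with errors of $10^{-3}$, centred on the SM, would give

$$
|g^S_{l'_R\tau_L}|<0.56,\qquad Q_{RL}<0.08\qquad(90\%\ {\rm CL}).
\tag{23}
$$

The method of Ref. [8] relies on the decay of the daughter muon and cannot be used for $\tau\to e$. Equation (22) applies to both channels. A fit can include Eq. (9) directly, which removes the need to estimate $\kappa$ and keeps the full muon-mass dependence.

## 7. Conclusions

The Michel spectrum is blind to $g^S_{RL}$ only at tree level. Equation (7) gives the term that separates this coupling from V−A, for arbitrary lepton masses. Once it is included, the spectrum determines in principle all four chirality probabilities.

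For charged-boson exchange, the new term has the same sign as the tree-level deviations. The positivity argument of Ref. [1] therefore extends to every coupling that involves a right-handed charged lepton. If the tensor coupling vanishes at the weak scale, the muon spectrum already bounds the emission of right-handed electrons more tightly than the direct polarization measurement. In tau decays, the same test requires somewhat better data than now exist.

## Appendix A. Calculation of $D$

Let $p$ and $p'$ be the parent and daughter momenta, $k_{1,2}$ the neutrino momenta, and $q=k_1+k_2$. We write $\hat a=\gamma\cdot a$. Let $s$ be the parent spin vector multiplied by ${\cal P}_l$, and define $n=p-s$.

The spectrum $\frac14F_S+\frac34F_T$ is that of a pure $g^S_{RL}$ coupling, and $F_V$ is that of a pure $g^S_{LL}$ coupling. We therefore compare the amplitudes

$$
{\cal M}_a=(\bar u'P_av_1)(\bar u_2P_Lu),\qquad a=L,R,
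\tag{A1}
$$

and compute the difference "$a=L$ minus $a=R$". The two amplitudes differ only in the projector on the daughter line. At tree level both give $|{\cal M}_a|^2=2(p'k_1)(nk_2)$.

The neutrino phase space is constant, and

$$
12\,\langle k_1^\alpha k_2^\beta\rangle=q^2g^{\alpha\beta}+2q^\alpha q^\beta .
\tag{A2}
$$

It follows that $f_V=12\lambda\langle|{\cal M}_a|^2\rangle$, which fixes our normalization. After all unobserved momenta are integrated, only the component of $s$ along the daughter direction contributes. We may thus set

$$
n=p+\frac c\lambda\,(xp-2p').
\tag{A3}
$$

We also use $w_+w_-=r^2$ and $v_+v_-=b$.

### A.1 Virtual photons

For a current $\bar l'\Gamma l$, the vertex correction in Feynman gauge is

$$
-ie^2\int\frac{d^dk}{(2\pi)^d}\,
\frac{4(pp')\Gamma+2\hat p\hat k\Gamma+2\Gamma\hat k\hat p'+\gamma^\alpha\hat k\Gamma\hat k\gamma_\alpha}
{k^2(k^2+2pk)(k^2+2p'k)},
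\tag{A4}
$$

with a photon mass as infrared regulator.

On shell, the first three terms and the external-leg factors reduce to $\Gamma$, $\Gamma\hat p'$ and $\hat p\Gamma$, with coefficients independent of $\Gamma$. Insert $\Gamma=P_av_1\bar u_2P_L$. The daughter trace in the interference with the tree amplitude is then either $2(p'k_1)$ or $2r(pk_1)$. Neither depends on $a$, so all these terms cancel in $D$, including the infrared divergence.

For the last term, take $d=4-2\varepsilon$ and introduce Feynman parameters $\sigma t$ and $\sigma(1-t)$. With $K=tp+(1-t)p'$, the $\sigma$ integration gives

$$
\frac{\alpha}{4\pi}\left[\frac14\Big(\frac1\varepsilon+U\Big)\gamma^\alpha\gamma^\beta\Gamma\gamma_\beta\gamma_\alpha
-\frac12\int_0^1dt\,\frac{\gamma^\alpha\hat K\Gamma\hat K\gamma_\alpha}{K^2}\right].
\tag{A5}
$$

Here $K^2=[t+(1-t)w_+][t+(1-t)w_-]$, and

$$
U=\ln\Lambda^2+1-\int_0^1dt\,\ln K^2=\ln\Lambda^2+3-\ell_+-\ell_-,
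\qquad
\ell_\pm=-\frac{w_\pm\ln w_\pm}{v_\pm}.
$$

For the scalar, vector and tensor currents, the first Dirac structure in Eq. (A5) is $d^2\Gamma$, $(d-2)^2\Gamma$ and $(d-4)^2\Gamma$. The second is $4K^2P_L$, $(2K^2\gamma^\mu-4K^\mu\hat K)P_L$ and $0$. After subtraction, the currents are multiplied by $1+\frac\alpha{4\pi}\delta_i$, with

$$
\delta_S=4U-6,\qquad\delta_V=U-3,\qquad\delta_T=0 .
\tag{A6}
$$

The vector current has one more term. Conservation of the neutrino current allows the replacement $K^\mu\to p'^\mu$, so this term is

$$
\frac{\alpha}{4\pi}\,2p'^\mu\,\bar u'(J_1P_R+rJ_2P_L)u,
$$

$$
J_1=\int_0^1\frac{t\,dt}{K^2}=\frac{\ell_+-\ell_-}{\lambda},\qquad
J_2=\int_0^1\frac{(1-t)\,dt}{K^2}=\frac{w_+\ell_--w_-\ell_+}{r^2\lambda}.
$$

The real parts of $(\bar u'P_Ru)(\bar u'\gamma_\nu P_Lu)^*$ and $(\bar u'P_Lu)(\bar u'\gamma_\nu P_Lu)^*$ are $p'_\nu+(p's)p_\nu-(pp')s_\nu$ and $rn_\nu$, respectively. In our normalization the neutrino tensor is $2\lambda(q^\mu q^\nu-q^2g^{\mu\nu})$. The extra term therefore adds to $F_V$, in units of $\alpha/2\pi$,

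$$
\lambda^2\big\{J_1[\lambda-c(x-2r^2)]+r^2J_2[\lambda-c(2-x)]\big\}
=\lambda^2\,[\ell_+v_-(1-c)-\ell_-v_+(1+c)].
$$

Subtracting this from $\frac14\delta_Sf_S-\delta_Vf_V$ gives

$$
D_{\rm virt}=\ln\Lambda^2\,(f_S-f_V)+\frac32f_S-\sum_\pm\ell_\pm\big[f_S-f_V\pm\lambda^2v_\mp(1\mp c)\big].
\tag{A7}
$$

By Eq. (3), the last bracket equals

$$
\lambda v_\pm\big[(1\pm c)(4w_\pm v_\mp-w_\mp v_\pm)+3(1\mp c)w_\mp v_\mp\big].
$$

This yields the first three terms of Eq. (7).

### A.2 Real photons

For a photon of momentum $k$, the amplitude is

$$
e\,\frac{\bar u'(2p'^\mu+\gamma^\mu\hat k)P_av_1}{2p'k}\,(\bar u_2P_Lu)
-e\,(\bar u'P_av_1)\,\frac{\bar u_2P_L(2p^\mu-\hat k\gamma^\mu)u}{2pk}.
$$

Only the $\gamma_5$ part of the daughter trace depends on $a$. It vanishes in the square of each diagram, where the trace contains at most three independent vectors and no free index.

In the interference, the difference of the daughter traces is ${\rm Tr}(\hat p'\gamma^\mu\hat k\hat k_1\gamma_5)/(2p'k)$, which is imaginary. It multiplies the imaginary term of the parent trace, $-{\rm Tr}(\hat n\gamma_\mu\hat k\hat k_2\gamma_5)/(8pk)$. Including the factor $-2e^2$ from the interference and the polarization sum,

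$$
\Delta|{\cal M}|^2=\frac{2e^2\,{\cal G}}{(pk)(p'k)},\qquad
{\cal G}=\det\begin{pmatrix}p'n&p'k&p'k_2\\ kn&0&kk_2\\ k_1n&k_1k&k_1k_2\end{pmatrix}.
\tag{A8}
$$

Equation (A2) gives

$$
12\langle{\cal G}\rangle=-2(p'n)(kq)^2-4q^2(p'k)(kn)+2(kq)\big[(p'k)(nq)+(kn)(p'q)\big].
$$

Put $y=2pk$, $w=p'k/pk$ and $v=1-w$. Then $q^2=b-yv$, and the photon phase space is $y\,dy\,dw/(16\pi^2\lambda)$. Hence

$$
D_{\rm real}=\int_{w_-}^{w_+}dw\int_0^{b/v}y\,dy\;I[n],\qquad
I[n]=\frac{12\langle{\cal G}\rangle}{(pk)(p'k)} .
\tag{A9}
$$

Since $I$ is linear in $n$, Eq. (A3) requires only

$$
\begin{aligned}
I[p]&=-4(b-yv)+2v(1-y)-2r^2v/w,\\
I[p']&=-4w(b-yv)+2v(x-2r^2-yw)-2r^2v^2/w .
\end{aligned}
$$

There is no soft singularity. The $y$ integrals are

$$
b^2\Big[\frac1v-\frac{4b}{3v^2}-\frac{r^2}{vw}\Big]
\qquad\text{and}\qquad
b^2\Big[\frac{x-2r^2}v-\frac{4bw}{3v^2}-\frac{r^2}w\Big].
$$

Using $\int dw/v^2=\lambda/b$, the $w$ integrals give $R_1$ and $R_2$. This completes the derivation of Eq. (7).

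### A.3 Checks

The scale dependence in Eq. (A6) reproduces the known anomalous dimensions of the scalar and tensor currents [12].

The real emission can be checked at $r=0$, $q^2=0$ and $\Lambda=m_l$. The scalar rate vanishes there. The relative corrections to the tensor and vector rates are known from $b\to s\gamma$ [18] and $t\to bW$ [19], with $C_F\alpha_s\to\alpha$. In units of $\alpha/2\pi$ they are $\frac83-\frac23\pi^2$ and $\frac52-\frac23\pi^2$, so they differ by $\frac16$.

In our calculation, $D_{\rm virt}=0$ at $x=1$, where the isotropic part of $f_V$ equals one. The real emission gives the same difference:

$$
\int dx\,dw\,y\,dy\;\delta(q^2)\,I[p]=2\int_0^1dv\int_0^vdb\,\frac bv\Big(1-\frac bv\Big)=\frac16 .
$$

## Appendix B. Matching to scalar exchange

We neglect lepton masses relative to $M$ and $M_W$. Loops that dress a single fermion line or the scalar propagator only rescale $g^S_{RL}$. Boxes with two scalars conserve chirality along each line and do not contribute to this operator. A tensor coupling therefore comes only from boxes in which a gauge boson joins the two lines.

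### B.1 Photon exchange

The photon box is Eq. (A4) with an extra factor $M^2/(M^2-k^2)$. At leading power this affects only the divergent tensor integral, $ig^{\beta\sigma}(1/\varepsilon+U)/64\pi^2$. The region $k\sim M$ adds to it

$$
\int\frac{d^dk}{(2\pi)^d}\frac{k^\beta k^\sigma}{(k^2)^3}\frac{M^2}{M^2-k^2}
=-\frac{ig^{\beta\sigma}}{64\pi^2}\Big(\frac1\varepsilon+\frac32+\ln\frac{\Lambda^2}{M^2}\Big).
$$

The sum is finite, so the Dirac algebra can be done in four dimensions. With $U'=U-\frac32-\ln(\Lambda^2/M^2)$, one finds

$$
\delta_S=4U'-2,\qquad\delta_V=U'-1,\qquad\delta_T=0 .
\tag{B1}
$$

The condition $g^T_{RL}(\Lambda)=0$ means that $\delta_S-\delta_T$ agrees with Eq. (A6). This requires $U'=U-1$, which gives the term $-\frac12$ in Eq. (20).

This provides a further check. In the full theory, the $O(\alpha)$ total width cannot depend on $a$. The daughter–neutrino loop with one photon attached has only two independent momenta, so its $\gamma_5$ part vanishes. By Eq. (B1), the difference of the two spectra in that theory is proportional to $D-f_V$, whose integral must then vanish. At $r=0$ the integral of $f_V$ is 1, and Eq. (11) indeed gives

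$$
\int dx\,d\cos\theta\;D=2\left(\tfrac34-\tfrac14+\tfrac19-\tfrac19\right)=1 .
$$

### B.2 $W$ and $Z$ exchange

A gauge boson attached to the outgoing fermion of a line inserts $q_{\rm out}\gamma^\alpha\hat k/k^2$. Attached to the incoming fermion, it inserts $-q_{\rm in}\hat k\gamma^\alpha/k^2$. Only the antisymmetric products of Dirac matrices generate a tensor, and they appear with $q_{\rm out}+q_{\rm in}$. They vanish when contracted with $k_\alpha$, so the result is gauge independent.

Let $C_V$ be the product of these charge sums for the two lines, in units of $e^2$; the photon has $C_\gamma=1$. In $\delta_S-\delta_T$, a boson of mass $M_V$ adds to $U'$ the amount

$$
C_V\int_0^\infty\frac{M^2\,dk_E^2}{(k_E^2+M_V^2)(k_E^2+M^2)}
=C_V\,\frac{M^2}{M^2-M_V^2}\ln\frac{M^2}{M_V^2}.
$$

This establishes Eq. (20).

In units of $e/s_Wc_W$, the $Z$ charge sums are $s_W^2$ and $s_W^2-1$ for the singlet, and $s_W^2\pm\frac12$ for the doublet. The $W$ does not couple to the daughter line in the singlet case. In the doublet case it joins two lepton doublets contracted with $\varepsilon_{ij}$. Each of the two charged generators obeys $T^{aT}\varepsilon\,T^a=-\varepsilon/4$, so $e^2C_W=-g^2/2$. These are the coefficients in Eq. (21).
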